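# Tame tensor products of super Yangian modules: a short proof via poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futorny, Li and Zhang determined when a simple tensor product of covariant evaluation modules of $Y(\mathfrak{gl}_{m|n})$ is tame. We give a short proof that uses no classification of tame modules and no restriction to smaller Yangians. On a tame module the Drinfeld currents have only simple poles, whereas a pole shared by two tensor factors produces a double pole. The resulting criterion holds for arbitrary simple tame factors. For two factors it does not require the product to be simple.

## 1. Introduction

Let $Y=Y(\mathfrak{gl}_{m|n})$, with generating series $t_{ij}(u)$ and coproduct $\Delta t_{ij}(u)=\sum_k t_{ik}(u)\otimes t_{kj}(u)$. All modules are complex, finite-dimensional and $\mathbb Z_2$-graded. A module is *tame* if the Gelfand–Tsetlin subalgebra acts on it semisimply, and *thin* if moreover the joint spectrum is simple. Put $\sigma_i=1$ for $i\le m$ and $\sigma_i=-1$ for $i>m$, and write $x_+=\max(x,0)$.

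The covariant weights of $\mathfrak{gl}_{m|n}$ are the weights
$$\lambda=(\nu_1,\dots,\nu_m\mid(\nu'_1-m)_+,\dots,(\nu'_n-m)_+),$$
where $\nu$ is a partition with $\nu_{m+1}\le n$ and $\nu'$ is its conjugate. For $h\in\mathbb C$, let $L_h(\nu)$ be the simple $\mathfrak{gl}_{m|n}$-module of highest weight $\lambda$, with $t_{ij}(u)$ acting as $\delta_{ij}+\sigma_iE_{ij}/(u+h)$. For $0\le r\le n-2$ put
$$O_r(\nu)=\{\,b-i:\ i\ge1,\ b\in\mathbb Z,\ (\nu_i-n+r+1)_+\le b\le\nu_i-1,\ \text{and } b\le r\text{ if }i>m\,\}.$$

**Theorem 1.** *Let $V=L_{h_1}(\nu^{(1)})\otimes\dots\otimes L_{h_M}(\nu^{(M)})$, with all $\nu^{(s)}\neq0$.*

**(A)** *Let $M=2$ and $m,n\ge1$. If $h_1-h_2\notin\mathbb Z$, then $V$ is tame. If $h_1-h_2\in\mathbb Z$, choose $\{s,t\}=\{1,2\}$ with $h_s-h_t+\nu^{(s)}_1-\nu^{(t)}_1\ge0$, and put $k_s=\max\{i\le m:\nu_i^{(s)}>0\}$. Then $V$ is tame if and only if*
$$(\nu^{(s)}_m-n)_++h_s-h_t-\nu_1^{(t)}\ \ge\ k_s-1\tag{E}$$
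*and*
$$\big(h_1+O_r(\nu^{(1)})\big)\cap\big(h_2+O_r(\nu^{(2)})\big)=\varnothing\qquad(0\le r\le n-2).\tag{O}$$

**(B)** *Let $V$ be simple. Then $V$ is tame if and only if $L_{h_s}(\nu^{(s)})\otimes L_{h_t}(\nu^{(t)})$ is tame for all $s<t$. In that case $V$ is thin.*

### Previous results

Nazarov and Tarasov [NT] classified the simple tame modules for $n=0$. Lu [L] did so for $m=n=1$, and proved that skew modules are thin for all $m,n$.

Theorem 1 is the main result of Futorny, Li and Zhang [FLZ, Theorems 5.3 and 5.4], who assume that $V$ is simple in (A) as well. Theirs is the only proof known to me. To prove necessity, they select Gelfand–Tsetlin patterns that produce subquotients over $Y(\mathfrak{gl}_m)$, $Y(\mathfrak{gl}_{m|1})$, $Y(\mathfrak{gl}_{1|1})$ and $Y(\mathfrak{gl}_{n-r})$. They then apply both classifications above. The even and odd conditions need separate arguments, as do the cases $n=1$, $m=1$ and a boundary case of (E).

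### What is new

On a tame module $V$, the raising current $e_k(u)$ is a rational function of $u$ (Lemma 3). Let $P_k(V)$ be its set of poles. We prove the following criterion, treating even and odd roots by the same argument.

**Theorem 2.** *Let $V_1,\dots,V_M$ be any simple tame $Y$-modules, and let $V=V_1\otimes\dots\otimes V_M$. Consider the condition*
$$P_k(V_s)\cap P_k(V_t)=\varnothing\qquad\text{for all } s\ne t\text{ and }1\le k<m+n.\tag{D}$$

*(a) If (D) holds, then $V$ is tame. If in addition every $V_s$ is thin, then $V$ is thin.*

*(b) If $V$ is tame, and either $M=2$ or $V$ is simple, then (D) holds.*

Theorem 1 follows by reading off the poles of $L_h(\nu)$ from the smallest and the largest tableau of shape $\nu$. Condition (E) is (D) for $k\le m$, and (O) is (D) for $k>m$. Neither classification is used, nor are the Gelfand–Tsetlin matrix formulas. Section 5 shows that simplicity cannot be dropped from (B).

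Several ingredients have precedents. The matrix-entry computation in Lemma 3 is the diagonalizable case of [Yo, Proposition 3.1] and [L, Proposition 3.4]. Simplicity of poles is familiar for thin modules of quantum affine and toroidal algebras; see for example [FM]. Gautam and Wendlandt [GW] related pole sets to $q$-characters for ordinary Yangians. Triangularity of the coproduct and reordering of factors are used here as in [FLZ].

## 2. Standard facts

Write the Gauss decomposition of the matrix $(t_{ij}(u))$ as $\mathsf{FDE}$. Let $d_i(u)$, $1\le i\le m+n$, be the diagonal entries of $\mathsf D$. Their coefficients commute and generate the Gelfand–Tsetlin subalgebra [G1, G2].

For $1\le k<m+n$, let $e_k(u)=\sum_{p\ge1}e_k^{(p)}u^{-p}$ be the $(k,k+1)$ entry of $\mathsf E$, and let $f_k(u)=\sum_{p\ge1}f_k^{(p)}u^{-p}$ be the $(k+1,k)$ entry of $\mathsf F$. Put
$$\phi_k(u)=d_k(u)^{-1}d_{k+1}(u)=1+\sum_{p\ge1}\phi_k^{(p)}u^{-p},\qquad \kappa_{ik}=\sigma_i(\delta_{ik}-\delta_{i,k+1}).$$

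**Relations** ([G2]; see also [LM, §2.4]). With brackets denoting supercommutators,
$$(u-v)[d_i(u),e_k(v)]=\kappa_{ik}\,d_i(u)\big(e_k(v)-e_k(u)\big),\tag{1}$$
$$[e_k^{(p)},f_l^{(q)}]=-\delta_{kl}\,\sigma_{k+1}\,\phi_k^{(p+q-1)}.\tag{2}$$

**Coproduct** ([LM, Proposition 2.7]). Grade $Y$ by giving $t_{ij}(u)$ the weight $\epsilon_i-\epsilon_j$. Then, coefficientwise,
$$\Delta d_i(u)-d_i(u)\otimes d_i(u)\in\sum_{\beta>0}Y_\beta\otimes Y_{-\beta},\tag{3}$$
where $\beta$ runs over the nonzero sums of positive roots.

Here is a quick proof. Let subscripts denote tensor factors, and let $\mathsf D'$ be the diagonal Gauss factor of $\mathsf E_1\mathsf F_2$. From $\Delta(\mathsf{FDE})=\mathsf F_1\mathsf D_1\mathsf E_1\mathsf F_2\mathsf D_2\mathsf E_2$ we get $\Delta\mathsf D=\mathsf D_1\mathsf D'\mathsf D_2$. The entries of $\mathsf D'-1$ are series of nonempty monomials of total weight zero in the off-diagonal entries of $\mathsf E_1$ and $\mathsf F_2$, which gives (3).

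**Highest weights** ([Z]; [LM, §§2.4–2.5]). For a tuple $\zeta=(\zeta_i(u))$ of series in $1+u^{-1}\mathbb C[[u^{-1}]]$, put
$$V_\zeta=\{w\in V: d_i(u)w=\zeta_i(u)w\text{ for all }i\}.$$
If $V_\zeta\neq0$, then $\zeta$ is called an *$\ell$-weight* of $V$. Tuples are multiplied componentwise. Each $V_\zeta$ lies in a weight space of $\mathfrak{gl}_{m|n}$, and $V$ is tame exactly when $V=\bigoplus_\zeta V_\zeta$.

A *highest vector* is a nonzero homogeneous vector in some $V_\zeta$ that is killed by all $e_k(u)$. A simple module has a highest vector, unique up to a scalar, and is generated from it by the $f_l^{(q)}$. The $\ell$-weight and parity of this vector determine the module. A tensor product of highest vectors is a highest vector, and its $\ell$-weight is the product of theirs.

**Simple $\ell$-roots.** For $a\in\mathbb C$, define the tuple $A_{k,a}$ by
$$(A_{k,a}^{-1})_i=1-\frac{\kappa_{ik}}{u-a}.$$
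The $A_{k,a}$ are multiplicatively independent. Indeed, suppose that $\prod A_{k,a}^{n_{k,a}}=1$ is a nontrivial relation, and take the least $k$ that occurs in it. The order of the $k$-th component at $u=a$ is $n_{k,a}-n_{k,a-\sigma_k}$. So $a\mapsto n_{k,a}$ is periodic and finitely supported, hence zero, a contradiction.

## 3. Proof of Theorem 2

**Lemma 3.** *On a tame module $V$, the currents $e_k(u)$ and $\phi_k(u)$ are rational with only simple poles:*
$$e_k(u)=\sum_{a\in P_k(V)}\frac{e_{k,a}}{u-a},\qquad \phi_k(u)=1+\sum_{a\in P_k(V)}\frac{\phi_{k,a}}{u-a}.$$
*Moreover, $e_{k,a}V_\zeta\subseteq V_{\zeta A_{k,a}}$.*

*Proof.* Choose a joint eigenbasis. Let $x(v)=x_1v^{-1}+x_2v^{-2}+\cdots$ be a nonzero matrix entry of $e_k(v)$, from a vector of $\ell$-weight $\zeta$ to one of $\ell$-weight $\eta$. Put $g_i=1-\zeta_i/\eta_i$. Relation (1) reads
$$(u-v)\,g_i(u)\,x(v)=\kappa_{ik}\big(x(v)-x(u)\big).$$
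The coefficients of $v^0$ and $v^{-1}$ give
$$x_1g_i(u)=\kappa_{ik}x(u),\qquad (x_1u-x_2)\,g_i(u)=\kappa_{ik}x_1.$$
Since $\kappa_{kk}\ne0$, the first equation shows that $x_1\neq0$. With $a=x_2/x_1$, the two equations now give
$$g_i(u)=\frac{\kappa_{ik}}{u-a},\qquad x(u)=\frac{x_1}{u-a}.$$
In particular $\eta=\zeta A_{k,a}$. This proves the claims about $e_k(u)$. The claim about $\phi_k(u)$ follows because $\phi_k(u)=1-\sigma_{k+1}[e_k(u),f_k^{(1)}]$ by (2). ∎

**Lemma 4.** *Let $V$ be simple and tame, with highest $\ell$-weight $\omega$.*

*(a) Every $\ell$-weight of $V$ is $\omega$ times a product of factors $A_{k,a}^{-1}$. A given $A_{k,a}^{-1}$ occurs in one of these products if and only if $a\in P_k(V)$.*

*(b) If $a\in P_k(V)$, then $\zeta_{k+1}/\zeta_k$ has a pole at $a$ for some $\ell$-weight $\zeta$ of $V$.*

*Proof.* (a) Take a nonzero homogeneous vector in $V_\zeta$, and apply operators $e_{k,a}$ for as long as a nonzero result is possible. The weight rises at each step, so the process ends at a highest vector. By Lemma 3, $\zeta/\omega$ is a product of factors $A_{k,a}^{-1}$ with $a\in P_k(V)$.

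Conversely, if $a\in P_k(V)$, then $e_{k,a}V_\zeta\ne0$ for some $\zeta$. Then $\zeta A_{k,a}/\omega$ is also such a product, so $A_{k,a}^{-1}$ occurs in $\zeta/\omega$.

(b) By Lemma 3, $e_k^{(p)}=\sum_a a^{p-1}e_{k,a}$ and $\phi_k^{(p)}=\sum_a a^{p-1}\phi_{k,a}$, with $0^0=1$. The sequences $(a^{p-1})_{p\ge1}$ for distinct $a$ are linearly independent, so (2) gives
$$[e_{k,a},f_l^{(q)}]=-\delta_{kl}\,\sigma_{k+1}\,a^{q-1}\phi_{k,a}.$$
If $\phi_{k,a}=0$, then $e_{k,a}$ supercommutes with every $f_l^{(q)}$. It also kills the highest vector, so it vanishes on $V$, contrary to $a\in P_k(V)$. Hence $\phi_k(u)$ has a pole at $a$. As $\phi_k(u)$ is diagonal with entries $\zeta_{k+1}/\zeta_k$, the claim follows. ∎

*Proof of Theorem 2.* As a vector space, $V$ is the direct sum of the blocks
$$(V_1)_{\zeta^1}\otimes\dots\otimes(V_M)_{\zeta^M}.$$
Order the blocks lexicographically by the heights of their $M$ weights, measured from the highest weights of the $V_s$, and break ties arbitrarily. By iterating (3), we see that the $d_i(u)$ are block triangular, with scalar diagonal blocks $\zeta^1_i(u)\cdots\zeta^M_i(u)$. In particular, every product $\zeta^1\cdots\zeta^M$ is an $\ell$-weight of $V$.

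(a) Divide $\zeta^1\cdots\zeta^M$ by the product of the highest $\ell$-weights. The quotient factors uniquely into the $A_{k,a}^{-1}$. By Lemma 4(a) and (D), each $A_{k,a}^{-1}$ can come from only one $V_s$. So the product $\zeta^1\cdots\zeta^M$ determines every $\zeta^s$, and distinct diagonal blocks carry distinct characters.

Each generalized joint eigenspace is therefore isomorphic, over the Gelfand–Tsetlin subalgebra, to a single diagonal block, on which the action is scalar. Thus $V$ is tame. If all $V_s$ are thin, the blocks are one-dimensional and $V$ is thin.

(b) First let $M=2$, and suppose that $a\in P_k(V_1)\cap P_k(V_2)$. By Lemma 4(b), there are $\ell$-weights $\zeta$ of $V_1$ and $\eta$ of $V_2$ such that $\zeta_{k+1}/\zeta_k$ and $\eta_{k+1}/\eta_k$ both have a pole at $a$. On $V_{\zeta\eta}\ne0$, the current $\phi_k(u)$ acts by their product, which has a double pole. This contradicts Lemma 3.

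Now let $M>2$ and let $V$ be simple. Any reordering of the factors contains a highest vector with the same $\ell$-weight and parity as that of $V$. It therefore has $V$ as a subquotient, and is isomorphic to $V$ by dimension. So for any $s\neq t$ we may write $V\cong Z\otimes U$, where $U=V_s\otimes V_t$ and $Z$ is the product of the other factors.

Let $z\in Z$ be the product of the highest vectors, and let $\omega$ be its $\ell$-weight. Since $Y_\beta z=0$ for $\beta>0$, formula (3) gives
$$d_i(u)(z\otimes w)=\omega_i(u)\,z\otimes d_i(u)w\qquad(w\in U).$$
Thus $z\otimes U$ is stable under the $d_i(u)$, and has a joint eigenbasis because $V$ is tame. Dividing by $\omega_i(u)$ shows that $U$ is tame. The case $M=2$ now gives (D). ∎

## 4. Proof of Theorem 1

A *tableau* $T$ of shape $\nu$ is a filling of the diagram by $1,\dots,m+n$ that weakly increases along rows and columns. Entries $\le m$ must strictly increase down columns, and entries $>m$ must strictly increase along rows. Let $T_{\le k}$ be the subdiagram occupied by the entries $\le k$. The box $x=(i,j)$ has content $c(x)=j-i$.

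We need two particular tableaux.

- $T^-$ has entry $i$ in the box $(i,j)$ if $i\le m$, and entry $m+j$ if $i>m$.
- For $T^+$, fill the last $n$ boxes of each row (the whole row, if it is shorter) with $m+n,m+n-1,\dots$ from the right. The remaining diagram has row lengths $(\nu_i-n)_+$, so it has at most $m$ rows. Fill each of its columns with $m,m-1,\dots$ from the bottom.

The strictness conditions force $T^-\le T\le T^+$ entrywise, for every tableau $T$.

### The $\ell$-weights of $L_h(\nu)$

Put $\rho_k=\sigma_1+\dots+\sigma_k$, with $\rho_0=0$. Let $X_{k,z}$ be the tuple whose $k$-th component is $(u+z+\rho_k)/(u+z+\rho_{k-1})$ and whose other components are $1$. Then $L_h(\nu)$ has a basis $v_T$, indexed by the tableaux of shape $\nu$, in which $v_T$ has $\ell$-weight
$$X_T=\prod_{x\in\nu}X_{T(x),\,h+c(x)}.\tag{4}$$

This is the known character formula [LM, Theorem 3.4; L, §2]. We recall its derivation to fix conventions. Let $\mathfrak g_k$ be the span of the $E_{ij}$ with $i,j\le k$. The branching rule for covariant modules [BR] gives a basis $v_T$ such that, for each $k$, the vector $v_T$ lies in a simple covariant $\mathfrak g_k$-submodule with diagram $T_{\le k}$.

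Put $\gamma_i=1-i$ for $i\le m$ and $\gamma_i=i-2m$ for $i>m$. The Berezinian $b_k(u)=\prod_{i\le k}d_i(u+\gamma_i)^{\sigma_i}$ is central in $Y(\mathfrak g_k)$ by [G1], so it acts on this submodule by a scalar. On the highest vector of the submodule, of weight $\mu$, the series $d_i(u)$ acts by $(u+h+\sigma_i\mu_i)/(u+h)$. Telescoping along the first $m$ rows, and along the columns below them, gives
$$b_k(u)\,v_T=\prod_{x\in T_{\le k}}\frac{u+h+c(x)+1}{u+h+c(x)}\;v_T.$$
Dividing by the same formula for $k-1$ yields (4).

### The poles of $L_h(\nu)$, and part (B)

The highest vector is $v_{T^-}$. From the definitions, $X_{k+1,z}/X_{k,z}=A^{-1}_{k,-z-\rho_k}$. Hence
$$X_T=X_{T^-}\prod_{k}\ \prod_{x:\ T^-(x)\le k<T(x)}A^{-1}_{k,\,-\rho_k-h-c(x)}.$$
By independence of the $A_{k,a}$, the tuple $X_T$ determines the multiset of contents of each $T_{\le k}$. This multiset records the lengths of the diagonals of $T_{\le k}$, so $X_T$ determines $T$. Thus $L_h(\nu)$ is thin.

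Part (B) now follows from Theorem 2. Tameness of the simple module $V$ and tameness of all the pairs are each equivalent to (D), and (D) implies that $V$ is thin.

The same formula and Lemma 4(a) give
$$P_k(L_h(\nu))=-\rho_k-h-C_k(\nu),\qquad\text{where } C_k(\nu)=\{c(x):\ T^-(x)\le k<T^+(x)\}.$$

### Part (A)

Let $m,n\ge1$. By Theorem 2, $L_{h_1}(\nu^{(1)})\otimes L_{h_2}(\nu^{(2)})$ is tame if and only if
$$\big(h_1+C_k(\nu^{(1)})\big)\cap\big(h_2+C_k(\nu^{(2)})\big)=\varnothing\qquad(1\le k<m+n).\tag{5}$$
This holds automatically if $h_1-h_2\notin\mathbb Z$. Otherwise we may assume $h_1,h_2\in\mathbb Z$, since (5), (E) and (O) depend only on $h_1-h_2$.

*The range $k>m$.* Write $k=m+r+1$ with $0\le r\le n-2$. By the definitions of $T^\pm$, the boxes $(i,j)$ contributing to $C_k(\nu)$ are those with
$$(\nu_i-n+r+1)_+<j\le\nu_i,\qquad\text{and } j\le r+1\text{ if }i>m.$$
Setting $b=j-1$ gives $C_k(\nu)=O_r(\nu)+1$. So (5) for all $k>m$ is exactly (O).

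*The range $k\le m$.* The boxes contributing to $C_k(\nu)$ are those with
$$i\le k,\qquad(\nu_{i+m-k}-n)_+<j\le\nu_i.\tag{6}$$
Put $w=(\nu_m-n)_+$ and $k_0=\max\{i\le m:\nu_i>0\}$. Writing $[\,\cdot,\cdot\,]$ for intervals of integers, we claim that
$$\max C_k(\nu)=\nu_1-1\quad(k\le m),\qquad\quad\bigcup_{k\le m}C_k(\nu)=[\,w+1-k_0,\ \nu_1-1\,].\tag{7}$$
The first equality holds because $(1,\nu_1)$ satisfies (6). Every box in (6) has $i\le k_0$ and $j>w$, so the union lies in the stated interval. It fills the interval because $C_1(\nu)=[w,\nu_1-1]$ and the box $(k,w+1)$ satisfies (6) for each $k\le k_0$. This proves (7).

Let $y=h_t+\nu_1^{(t)}-1$ and $J=\bigcup_{k\le m}\big(h_s+C_k(\nu^{(s)})\big)$. By (7), $y$ is the largest element of $h_t+C_k(\nu^{(t)})$ for every $k\le m$, and $J$ is an interval. By the choice of $s$ and $t$, we have $y\le\max J$.

If $y\in J$, then (5) fails for some $k\le m$. Otherwise $y<\min J$, and (5) holds for all $k\le m$. Finally, $y<\min J$ reads
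$$h_t+\nu_1^{(t)}-1<h_s+(\nu_m^{(s)}-n)_++1-k_s,$$
which is (E). This completes the proof of Theorem 1. ∎

## 5. Simplicity is needed for three factors

This example is not used in the proofs above. Let $m=n=1$, and let $L_h=L_h((1))$ be the vector representation, with basis $v_1,v_2$. By Theorem 1(A), $L_0\otimes L_0$ is not tame. Nevertheless, $L_0\otimes L_1\otimes L_0$ is tame.

Indeed, the Berezinian $d_1(u)d_2(u)^{-1}$ is group-like [N], so it acts by a scalar. It remains to diagonalize $d_1(u)=t_{11}(u)$. Write $ijk$ for $v_i\otimes v_j\otimes v_k$. The two weight spaces of dimension greater than one have bases $(211,121,112)$ and $(221,212,122)$. On them, $u^2(u+1)\,t_{11}(u)$ acts respectively by
$$(u+1)\left[u(u+2)+\begin{pmatrix}0&0&0\\1&1&0\\1&1&0\end{pmatrix}\right],\qquad u\left[(u+1)^2-\begin{pmatrix}0&0&0\\-1&1&0\\1&-1&0\end{pmatrix}\right].$$
Both constant matrices are idempotent, hence diagonalizable. So the simplicity hypothesis cannot be removed from Theorem 1(B), or from Theorem 2(b) for three factors.
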